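\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\F{{\cal F}}
\def\E{{\cal E}}
\def\ep{\varepsilon}
\def\I{{\rm i}}

\begin{document}

\title{The positive squares of a tensor:\\ a converse to the super-energy construction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In any dimension $n\geq 3$, every Lorentz-covariant tensor which is quadratic in a tensor $A$ and has the dominant property is a signed sum of super-energy tensors of multiforms linear in $A$. No restriction is placed on ranks or index symmetries. The signed sums are characterized by a linear condition on boost weights. Uniqueness modulo index permutations is false, but becomes true, for linear spans, modulo a group of index {\em rotations}. At the lowest rank dominance forces conservation, and for irreducible tensors in four dimensions the whole cone of that rank is found.
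\end{abstract}

\vspace{1cm}
The energy-momentum tensors of the scalar and electromagnetic fields, like the Bel and Bel-Robinson tensors \cite{Bel}, are quadratic in a `seed' tensor and are {\em future}: they are non-negative on future-directed vectors (the dominant property). Senovilla \cite{S} attached such a tensor, of rank $2r$, to every $r$-fold form. Bergqvist \cite{Ber} proved its positivity with 2-spinors in four dimensions. Pozo and Parra \cite{PP} used Clifford algebras, in any dimension, and extended the construction to forms of mixed degree. In \cite{U} Senovilla showed that the $m$-th tensor power of
$$
G_{\lambda\mu}{}^{\alpha\beta}=\delta_\lambda^\alpha\delta_\mu^\beta+\delta_\mu^\alpha\delta_\lambda^\beta-g_{\lambda\mu}g^{\alpha\beta}
$$
turns any rank-$m$ tensor $A$ into a future tensor $\E\{A\}=\frac12G^{\otimes m}(A\otimes A)$.

Much less is known in the opposite direction. Every symmetric rank-2 future tensor is a sum of super-energy tensors of simple forms \cite{BS}, but those forms are not linear functions of a seed. It is asserted in \cite{U} that $\E\{A\}$ and the basic super-energy tensor are, modulo index permutations, the most general pair-symmetric future squares of their ranks. A footnote there suggests that the pair symmetry might be dispensed with in every dimension. I know of no proof of a general converse.

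The aim of this Note is to prove one. Point (iii) determines the linear span of {\em all} future squares, of any rank, of any tensor. Point (v) gives the correct form of the uniqueness statement and answers the footnote. The examples show that the statement in \cite{U} fails, and that the signs in the converse cannot be removed.

Let $V$ be the tangent space at a point of a Lorentzian manifold of dimension $n\geq3$ and signature $(-,+,\dots,+)$, with vectors and 1-forms identified. The seeds range over any finite-dimensional space $W$ of tensors which is invariant under the proper orthochronous Lorentz group, for instance $W=V^{\otimes m}$. `Covariant' refers to this group, so the volume form may be used. A {\em concomitant} is a covariant linear map. A {\em square} of rank $N\geq 1$ is a covariant quadratic map $A\mapsto Q\{A\}$ from $W$ to rank-$N$ tensors. Its polarization, symmetric in $A$ and $B$, is written $Q(A,B;v_1,\dots,v_N)$. The square is {\em future} if $Q\{A\}$ is future for all $A$.

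An {\em $s$-fold multiform} is an element of
$$
\F=(\Lambda V)^{\otimes s}=\Lambda(V\oplus\dots\oplus V).
$$
Let $\langle\,,\rangle$ be the product induced by $g$, and let $\ep_j(v)$, $\iota_j(v)$ be the exterior and interior products with $v$ in the $j$-th block. They are mutually adjoint, and their only non-zero anticommutators are $\{\iota_j(u),\ep_j(v)\}=g(u,v)$. Put
\be
\begin{gathered}
\Gamma(v_1,\dots,v_{2s})=\prod_{j=1}^s(\iota_j+\ep_j)(v_{2j-1})\,(\iota_j-\ep_j)(v_{2j}),\\
T\{\Phi\}(v_1,\dots,v_{2s})=\tfrac12\langle\Phi,\Gamma(v_1,\dots,v_{2s})\Phi\rangle .
\end{gathered}\label{T}
\ee
Each factor of $\Gamma$ is a symmetric operator, and its restriction to 1-forms, as a bilinear form, is $G$. Thus $T\{A\}=\E\{A\}$ if $A$ is regarded as an $m$-fold $(1,\dots,1)$-form. In general (\ref{T}) is the tensor of \cite{PP}, which for homogeneous $\Phi$ is that of \cite{S}.

The operators $\gamma_{2j-1}=\iota_j+\ep_j$ and $\gamma_{2j}=\I(\iota_j-\ep_j)$ satisfy $\{\gamma_i(u),\gamma_j(v)\}=2\delta_{ij}g(u,v)$. They identify ${\rm End}\,\F_{\mathbb C}$ with the Clifford algebra of $V\otimes{\mathbb C}^{2s}$. The Lorentz algebra $\mathfrak g=\Lambda^2V$ acts on $V$ by $(u\wedge v)x=g(v,x)u-g(u,x)v$; call $\rho$ its action on $\F$. Direct expansion gives
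\be
\begin{gathered}
\Gamma(v_1,\dots,v_{2s})=(-\I)^s\gamma_1(v_1)\cdots\gamma_{2s}(v_{2s}),\\
\sum_i\gamma_i(u)\gamma_i(v)=2s\,g(u,v)+2\rho(u\wedge v).
\end{gathered}\label{cl}
\ee
Finally, a {\em null pair} consists of future null vectors $k,\ell$ with $g(k,\ell)=-1$. Vectors orthogonal to both are {\em transverse}. The boost $H=\ell\wedge k$ satisfies $Hk=k$ and $H\ell=-\ell$. It is diagonalizable on tensors, with integer eigenvalues called {\em weights}.

The results are the following.

{\bf (i)} {\em $T\{\Phi\}$ is a future tensor.} This is due to \cite{PP}, and I include a short proof. Tensor products of positive semi-definite forms are positive semi-definite, so take $s=1$. By bilinearity and continuity it suffices to evaluate on a null pair. Write $\Phi=\alpha+k\wedge\beta+\ell\wedge\beta'+k\wedge\ell\wedge\delta$ with transverse $\alpha,\beta,\beta',\delta$. Then
$$
\langle\Phi,\Gamma(k,\ell)\Phi\rangle=\langle\Phi,\Phi\rangle+2\langle\iota(k)\Phi,\iota(\ell)\Phi\rangle+2\langle\Phi,\iota(k)\iota(\ell)\Phi\rangle=|\alpha+\delta|^2\geq0 .
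$$

{\bf (ii)} {\em A non-zero future square has even rank $N=2s$, and for every null pair and every $B\in W$ it satisfies}
\be
Q(A,B;v_1,\dots,v_{2s})=0\quad
\begin{array}{l}\mbox{\em if $A$ has weight $w$ and more}\\ \mbox{\em than $s-w$ of the $v_i$ equal $k$.}\end{array}\label{V}
\ee
By covariance, $Q$ vanishes on arguments of definite weights unless the weights add up to zero. Hence the map $\theta$ which multiplies weight $w$ by $(-1)^w$ preserves $Q$. It also reverses $u=k+\ell$. For odd $N$ the non-negative numbers $Q\{A\}(u,\dots,u)$ and $Q\{\theta A\}(u,\dots,u)$ are then opposite, so they vanish. If the $v_i$ are future, so are the $Cu-v_i$ for large $C$, and $0\leq Q\{A\}(v_1,\dots,v_N)\leq C^NQ\{A\}(u,\dots,u)=0$. Thus $Q=0$.

Now let $N=2s$ and suppose that $a>s-w$ of the $v_i$ equal $k$. Expanding the others in weights, every term of $Q(A,A;v_1,\dots,v_N)$ has total weight at least $2w+a-(2s-a)>0$, and vanishes. When all the $v_i$ are future, the form $Q(\cdot,\cdot\,;v_1,\dots,v_N)$ is positive semi-definite, and (\ref{V}) follows from the Cauchy-Schwarz inequality. Future vectors span $V$, so (\ref{V}) holds in general.

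{\bf (iii)} The main result is that (\ref{V}) is the {\em only} linear constraint imposed by the dominant property. Let $\{\phi_\alpha\}$ be a basis of the space of concomitants $W\to\F$, and set ${\cal U}\{A\}=\sum_\alpha T\{\phi_\alpha A\}$.

\medskip
\noindent{\bf Theorem.} {\em For a square $Q$ of rank $2s$ the following are equivalent:}

(a) {\em $Q$ is the difference of two future squares;}

(b) {\em $Q$ satisfies} (\ref{V});

(c) {\em there are concomitants $\psi_1,\dots,\psi_t:W\to\F$ such that}
$$
\fbox{$\displaystyle Q\{A\}=\pm\, T\{\psi_1A\}\pm\dots\pm T\{\psi_tA\}$}\ ;
$$

(d) {\em both $C\,{\cal U}+Q$ and $C\,{\cal U}-Q$ are future for some constant $C$.}

\medskip
If $\psi=\sum z_\alpha\phi_\alpha$, then (i) and the Cauchy-Schwarz inequality give $0\leq T\{\psi A\}\leq(\sum z_\alpha^2)\,{\cal U}\{A\}$ on future vectors. So (c) implies (d). Clearly (d) implies (a), and (a) implies (b) by (ii). It remains to deduce (c) from (b), which takes three steps. In them all spaces are complexified, all forms are extended complex-linearly, $N=2s$ and $Y=V^{\otimes N}$.

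{\em Step 1: a lemma on exterior algebras.} Let $\cal S$ be the symmetric algebra over $\Lambda^2V$. A bivector $\omega$ acts on $(\Lambda V)^{\otimes N}$ by the sum $\hat\omega$ of the exterior products with $\omega$ in the $N$ factors. These operators commute, so one can define
$$
\kappa:Y\otimes{\cal S}\longrightarrow(\Lambda V)^{\otimes N},\qquad \kappa(y\otimes\omega_1\cdots\omega_j)=\hat\omega_1\cdots\hat\omega_j\,y .
$$
Let $\cal R$ be the $\cal S$-submodule generated by the elements
\be
y\otimes(\ell\wedge k)^{c+1},\qquad 0\leq c\leq N,\label{rel}
\ee
where $k,\ell$ is a real null pair and $y$ is a tensor product of $N$ vectors, $N-c$ of which are taken from $\{k,\ell\}$. I claim that
\be
\ker\kappa\subset{\cal R}.\label{lemma}
\ee

Observe first that (\ref{rel}) stays in $\cal R$ when $k,\ell$ are replaced by arbitrary complex vectors $x,x'$. If $x,x'$ are real and span a timelike plane, expand them in a null pair of that plane. Such $x,x'$ form an open set and the expression is polynomial in them, so the general case follows. In particular $\cal R$ is invariant under $GL(V)$.

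Take a basis $e_1,\dots,e_n$. Let $\ep_\mu$ be the exterior product with $e_\mu$, and $\iota_\mu$ the contraction with the dual basis element. The operators $\ep_\mu\ep_\nu$, $\ep_\mu\iota_\nu-\frac12\delta_{\mu\nu}$ and $\iota_\mu\iota_\nu$ give the spin representation on $\Lambda V$ of
$$
\mathfrak{so}(2n)=\Lambda^2V\oplus\mathfrak{gl}(V)\oplus\Lambda^2V^* .
$$
Let this algebra act on the tensor power $(\Lambda V)^{\otimes N}$. Choose as simple lowering operators $f_\mu=\ep_\mu\iota_{\mu+1}$ for $\mu<n$, and $f_n=\ep_{n-1}\ep_n$. They generate a subalgebra $\mathfrak n=\Lambda^2V\oplus\mathfrak n_0$ with $\mathfrak n_0\subset\mathfrak{gl}(V)$. A monomial containing each $e_\mu$ exactly $d_\mu$ times has $\mathfrak{so}(2n)$-weight $(s-d_1,\dots,s-d_n)$. The algebra $\mathfrak n$ also acts on $Y\otimes\cal S$, the bivectors by multiplication and $\mathfrak n_0$ in the natural way. This action preserves $\cal R$ and commutes with $\kappa$.

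Decompose $Y=\bigoplus Y_t$ into irreducible $\mathfrak{gl}(V)$-modules, with highest weight vectors $y_t$. Since $\Lambda^2V^*$ annihilates $Y$, the $y_t$ are linearly independent highest weight vectors for $\mathfrak{so}(2n)$. They therefore generate irreducible modules whose sum is direct. Moreover $Y_t\otimes{\cal S}=U(\mathfrak n)(y_t\otimes1)$, where $U$ denotes the enveloping algebra. So it suffices to show that $X(y_t\otimes1)\in\cal R$ whenever $X\in U(\mathfrak n)$ and $Xy_t=0$.

Here I use a classical theorem (\cite{Hum}, section 21.4; \cite{Dix}, section 7.2). In a finite-dimensional irreducible module of a semisimple Lie algebra, with Dynkin labels $m_\mu$, the annihilator in $U(\mathfrak n)$ of the highest weight vector is the left ideal generated by the $f_\mu^{m_\mu+1}$.

For $\mu<n$ we have $f_\mu^{m_\mu+1}(y_t\otimes1)=(f_\mu^{m_\mu+1}y_t)\otimes1=0$. The last label is $m_n=N-d_{n-1}-d_n$. Thus every monomial of $y_t$ has $N-m_n$ factors taken from $\{e_{n-1},e_n\}$, and
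$$
f_n^{m_n+1}(y_t\otimes1)=y_t\otimes(e_{n-1}\wedge e_n)^{m_n+1}\in\cal R .
$$
This proves (\ref{lemma}).

{\em Step 2: every identity satisfied by $T$ is satisfied by $Q$.} Define linear maps from $Y\otimes U(\mathfrak g)$ to the bilinear forms on $W$ and on $\F$ by
$$
\pi_Q(y\otimes X)=Q(\,\cdot\,,X\,\cdot\,;y),\qquad
\pi_T(y\otimes X)=\tfrac12\langle\,\cdot\,,\Gamma(y)\rho(X)\,\cdot\,\rangle .
$$
I claim that $\ker\pi_T\subset\ker\pi_Q$.

Let $y$ be as in (\ref{rel}), with $a$ factors $k$ and $b$ factors $\ell$, where $a+b=N-c$. Apply (\ref{V}) to the pairs $(k,\ell)$ and $(\ell,k)$. It shows that $Q(\cdot,B;y)=0$ if $B$ has a weight outside $[b-s,s-a]$, an interval containing $c+1$ integers. By (i) and (ii) the same holds for $T$. Hence, for all $X\in U(\mathfrak g)$,
\be
y\otimes P(H)X\in\ker\pi_Q\cap\ker\pi_T,\qquad P(H)=\prod_{w=b-s}^{s-a}(H-w).\label{P}
\ee
The leading term of $y\otimes P(H)$ is precisely (\ref{rel}).

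Now let $z\in\ker\pi_T$ have degree $j$ in the usual filtration of $U(\mathfrak g)$, with leading term $\sigma\in Y\otimes\cal S$. The graded algebra of the Clifford algebra is $\Lambda(V\otimes{\mathbb C}^N)=(\Lambda V)^{\otimes N}$. By (\ref{cl}), the part of Clifford degree $N+2j$ of the operator representing $\pi_T(z)$ is a non-zero constant times $\kappa(\sigma)$. So $\kappa(\sigma)=0$. By (\ref{lemma}), $\sigma$ is a sum of elements (\ref{rel}) multiplied by homogeneous elements of $\cal S$. Subtracting from $z$ the corresponding elements (\ref{P}) lowers its degree, and changes neither $\pi_T(z)$ nor $\pi_Q(z)$. Induction on $j$ gives $\pi_Q(z)=0$.

{\em Step 3: factorization.} By Step 2 there is a linear map $L$, defined on the image of $\pi_T$, with $L\pi_T=\pi_Q$. The algebra $\mathfrak g\oplus\mathfrak g$ acts on bilinear forms through their two arguments. The image of $\pi_T$ is stable under the action on the second argument, and $L$ commutes with that action, by construction. The same is true for the first argument, because covariance gives, for $Z\in\mathfrak g$,
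$$
Q(ZA,XB;y)=-Q(A,ZXB;y)-Q(A,XB;Zy),
$$
and the identical formula for $T$.

Since $n\geq3$, the algebra $\mathfrak g\oplus\mathfrak g$ is semisimple. By complete reducibility $L$ extends to an equivariant map $\F^*\otimes\F^*\to W^*\otimes W^*$. The space of such maps is the tensor square of ${\rm Hom}_{\mathfrak g}(\F^*,W^*)$, which has the transposes of the $\phi_\alpha$ as a basis.\footnote{This last argument is modelled on the Choi-Kraus representation of maps between matrix algebras \cite{Choi}.} Evaluating at $X=1$,
\be
Q(A,B;y)=\tfrac12\sum_{\alpha,\beta}h_{\alpha\beta}\,\langle\phi_\alpha A,\Gamma(y)\phi_\beta B\rangle\label{h}
\ee
with constants $h_{\alpha\beta}$. As $Q$ and $\Gamma$ are real and symmetric, $h$ may be replaced by its real symmetric part. Diagonalizing it gives (c), and the Theorem is proved.

{\bf (iv)} {\em The single square $\cal U$ bounds all future squares of its rank, and the known ranks are optimal.} The first statement is (d). For the second, (\ref{V}) says that a future square of rank $2s$ vanishes on every seed of weight greater than $s$. The tensor $k^{\otimes m}$ has weight $m$. Likewise, there are $r$-fold forms of weight $r$ with any block ranks between $1$ and $n-1$. So a future square vanishing only at $A=0$ has rank at least $2m$, respectively $2r$.

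{\bf (v)} Index permutations belong to a continuous family. Extend $\langle\,,\rangle$ to a Hermitian product on $\F_{\mathbb C}$. For $O\in SO(2s)$, let $T^O\{\Phi\}$ be obtained from (\ref{T}) and (\ref{cl}) by the {\em index rotation}
$$
\gamma_i\longrightarrow\gamma_i^O=\sum_jO_{ij}\gamma_j .
$$
Signed permutation matrices give all the index permutations of $T$.

{\em $T^O\{\Phi\}$ is a real future tensor for every $O$.} Indeed, the operators $M_{ij}=\frac12\gamma_i(e_\mu)\gamma_j(e^\mu)$, $i\neq j$, are anti-Hermitian and commute with the full Lorentz group. They satisfy $[M_{ij},\gamma_j(v)]=\gamma_i(v)$, $[M_{ij},\gamma_i(v)]=-\gamma_j(v)$ and commute with the other $\gamma$'s. Exponentiating gives a representation of ${\rm Spin}(2s)$ by isometries $U$ with $U^{-1}\gamma_iU=\gamma_i^O$.\footnote{This is the internal symmetry of the supersymmetric spinning particle \cite{HPPT}.} Therefore
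$$
T^O\{\Phi\}=T\{{\rm Re}\,U\Phi\}+T\{{\rm Im}\,U\Phi\}.
$$

In particular, regarding a rank-$m$ tensor as an $m$-fold $(1,\dots,1)$-form, one obtains future squares $\E^O\{A\}$ for all $O\in SO(2m)$. Their coefficients do not depend on $n$, since they are computed by anticommuting each $\iota$ to the right. In general they have no pair symmetry, as the first example will show. These are operators of the kind suggested in the footnote of \cite{U}.

Now let $W$ and $Q$ be invariant under the full Lorentz group. Split $A$ into irreducible parts, and keep those whose Young diagrams have at most $s$ columns. Write each of them as a trace-free $s$-fold form $A^{(\alpha)}$ whose blocks are its columns, adding blocks of degree zero if necessary. The correct uniqueness statement is this.

{\em Every such future square of rank $2s$ is a real linear combination of tensors $T^O\{\sum z_\alpha A^{(\alpha)}\}$, with $O\in SO(2s)$ and $z_\alpha\in\mathbb C$. For irreducible $A$ it is a real linear combination of the $T^O\{A\}$.}

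To prove it, choose the $\phi_\alpha$ in (\ref{h}) to be even or odd under a reflection. The mixed terms drop out because $Q$ is even. For an orthonormal basis, $\Omega=\gamma_1(e_0)\cdots\gamma_1(e_{n-1})$ is an odd concomitant of $\F$ with $\Omega^\dagger\Gamma\Omega=\pm\Gamma$, so it converts odd-odd terms into even-even ones. Hence only concomitants of the full Lorentz group are needed.

These are described by the $O(n)$--$\mathfrak{so}(2s)$ duality \cite{Howe,Nee}. It states that $\F_{\mathbb C}=\bigoplus W_\lambda\otimes{\cal M}_\lambda$, where $W_\lambda$ runs over the irreducible tensor spaces with at most $s$ columns. Each ${\cal M}_\lambda$ is irreducible under the $M_{ij}$, and the inclusion of $W_\lambda$ as trace-free forms with the columns as blocks is its lowest weight vector.

Thus the complex concomitants form a sum $\bigoplus{\cal M}_\alpha$ of irreducible modules, with lowest weight vectors $\chi_\alpha:A\mapsto A^{(\alpha)}$. The vector $\bar\chi_\alpha\otimes\chi_\beta$ is the product of a highest and a lowest weight vector. It generates all of $\overline{\cal M}_\alpha\otimes{\cal M}_\beta$: raising operators fill out the second factor, and lowering operators then fill out the first. So $Q$ is a complex combination of the $\langle UA^{(\alpha)},\Gamma UA^{(\beta)}\rangle$. Polarization in the $z_\alpha$, followed by taking real parts, gives the statement.

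{\bf (vi)} Let $W\subset\F$, and let $A$ be a field with values in $W$ which is closed and co-closed in each of its $s$ blocks:
\be
\ep_j(e^\mu)\nabla_\mu A=0,\qquad\iota_j(e^\mu)\nabla_\mu A=0,\qquad j=1,\dots,s.\label{eq}
\ee
The conservation of $T\{A\}$ under such equations is known \cite{S,PP}. It is in fact a consequence of positivity alone.

{\em On any Lorentzian manifold, every future square of rank $2s$ is divergence-free in each index on the solutions of} (\ref{eq}). {\em Conversely, suppose that $W$ is generated by its elements of weight $s$. Then a square of rank $2s$ which is divergence-free in each index on all solutions in flat spacetime is a difference of future squares.}

The hypothesis of the converse holds for every irreducible tensor with $s$ columns, other than an $n$-form.

For any multiform field put $D_i=\gamma_i(e^\mu)\nabla_\mu\Phi$, so that (\ref{eq}) means $D_i=0$ for all $i$. By (\ref{cl}),
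\be
\sum_i\gamma_i(e_\nu)D_i=2\left[s\nabla_\nu\Phi+\rho(e_\nu\wedge e^\mu)\nabla_\mu\Phi\right].\label{D}
\ee
The vanishing of (\ref{D}) for all $\nu$ implies $D_i=0$. To see this, take a complex basis with $g(e_\mu,e_\nu)=\delta_{\mu\nu}$, and the positive definite product on $\F_{\mathbb C}$ for which its monomials are orthonormal. The $\gamma_i(e_\nu)$ are Hermitian for that product, so pairing (\ref{D}) with $\nabla_\nu\Phi$ and summing gives $\sum\|D_i\|^2=0$.

Thus (\ref{eq}) is equivalent to an equation, of the type used in \cite{SZ}, which involves only the Lorentz generators. It is therefore inherited by every concomitant $\Phi=\psi A$. The divergence of $T\{\Phi\}$ in its $i$-th index vanishes when $D_i=0$, as one sees by moving $\gamma_i$ to the right in (\ref{cl}). By (c), the first statement follows.

For the converse let $A\in W$ have weight $s$. Each block of $A$ is $k$ wedged with a transverse form, so $\ep_j(k)A=\iota_j(k)A=0$. Hence the field $B+g(k,x)A$ solves (\ref{eq}) for any constant $B\in W$. Its conservation laws at $x=0$ read
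\be
Q(A,B;\dots,k,\dots)=0\qquad\mbox{for all $A$ of weight $s$ and all $B$},\label{N}
\ee
with $k$ in any position.

Condition (\ref{N}) implies (\ref{V}). Indeed, there are no weights above $s$. The elements of weight $s-j$ are spanned by the $Z_1\cdots Z_jA$, with $A$ of weight $s$ and $Z_i\in\mathfrak g$ of weight $-1$. By covariance, move the $Z_i$ onto the other arguments of $Q$. If more than $j$ of those arguments equal $k$, one of them is left untouched in each term, and (\ref{N}) applies. The Theorem completes the proof.

Here are some examples, which also show that the statements above cannot be simplified.

\paragraph{Symmetric tensors} For a pairing $M$ of $\{1,\dots,2m\}$, let $\E_M$ be $\E$ with its index pairs placed according to $M$. Let $J=OJ_0O^T$, where $J_0$ is block diagonal with $(J_0)_{2j-1,2j}=-(J_0)_{2j,2j-1}=1$. Then for symmetric $A$
\be
\E^O\{A\}=\sum_M{\rm sgn}(M)\Big(\prod_{(i<j)\in M}J_{ij}\Big)\,\E_M\{A\},\label{pf}
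\ee
with the signs of the Pfaffian expansion.

It suffices to check the polarized formula on $\Phi=x^{\otimes m}$ and $\Phi'=x'^{\otimes m}$ with $g(x,x')\neq0$. The multiform $\Phi$ is annihilated by the $\ep_j(x)$, and by the $\iota_j(v)$ with $v\perp x$; similarly for $\Phi'$. So each $\gamma_i(v)$ is the sum of a generator annihilating $\Phi$ and one whose adjoint annihilates $\Phi'$. Wick's theorem then applies to the functional $\langle\Phi',\,\cdot\;\Phi\rangle/g(x,x')^m$. Its value on $\gamma_i(u)\gamma_j(v)$ is
$$
\delta_{ij}\Delta(u,v)+\I\,(J_0)_{ij}\,\frac{G(u,v;x,x')}{g(x,x')},
$$
where $\Delta$ does not depend on $i$. The rotation replaces $J_0$ by $J$, and the Pfaffian of the entries with $i<j$ gives (\ref{pf}).

By (v) and (\ref{pf}), for trace-free symmetric $A$ the $\E_M$ span all reflection-invariant future squares of rank $2m$. They are linearly independent if $n\geq m+2$. In fact, on $k^{\otimes m}$, $\ell^{\otimes m}$ and transverse vectors, $\E_M$ takes the value $\frac12\prod_{(i<j)\in M}g(v_i,v_j)$.

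The coefficients need not be positive, a possibility mentioned in section 4 of \cite{S}. Take $m=3$, and let $O$ act only on $\gamma_1,\gamma_3,\gamma_5$, by the rotation matrix $\frac23-\delta_{ij}$. Write $\E_{pqr}=\E\{A\}(u_1,v_p,u_2,v_q,u_3,v_r)$. Then (\ref{pf}) says that, in every dimension,
\be
-\E_{123}+4\,(\E_{213}+\E_{132}+\E_{321})+8\,(\E_{231}+\E_{312})\geq0\label{ex}
\ee
for all future $u_i,v_i$. For $n\geq5$ this tensor is symmetric in no pair of indices. Symmetrizing it in each pair $u_i,v_i$ leaves the coefficient $-1$ unchanged. The result is a pair-symmetric future square which is not a non-negative combination of index permutations of $\E$. By restriction, the same is true of the symmetrized $\E^O$ on general rank-3 tensors.

\paragraph{A tensor of mixed symmetry} Permutations do not suffice even if negative coefficients are allowed. Let $n\geq6$, and let $A_{\rho\sigma\alpha\beta}=A_{[\rho\sigma](\alpha\beta)}$ be trace-free with $A_{[\rho\sigma\alpha]\beta}=0$. This is an irreducible triple $(2,1,1)$-form. Its elements of weight 3 are the $(k\wedge x)\otimes k\otimes k$ with $x$ transverse. Using the generalized Kronecker symbol, define
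$$
Q_{\lambda_1}{}^{\mu_1}{}_{\lambda_2}{}^{\mu_2}{}_{\lambda_3}{}^{\mu_3}
=\delta^{\mu_1\mu_2\mu_3\alpha\beta}_{\lambda_1\lambda_2\lambda_3\gamma\delta}\,
A_{\rho\sigma\alpha}{}^{\gamma}A^{\rho\sigma}{}_{\beta}{}^{\delta},
$$
and symmetrize it in each pair $\lambda_i\mu_i$. It visibly satisfies (\ref{N}). It is therefore a difference of two future squares, which can be taken pair-symmetric and reflection-invariant by averaging.

Evaluate on $(k\wedge x)\otimes k\otimes k$, $(\ell\wedge x')\otimes\ell\otimes\ell$ and transverse $u_i,v_i$. Then $Q$ is a non-zero multiple of the symmetrization of $g(x,x')\det g(u_i,v_j)$. The basic super-energy tensor is proportional to
$$
\left[g(x,x')g(u_1,v_1)-g(x,u_1)g(x',v_1)-g(x,v_1)g(x',u_1)\right]g(u_2,v_2)\,g(u_3,v_3).
$$
The products of scalar products which pair eight vectors are linearly independent in $n-2\geq4$ dimensions. Each distinct index permutation of the last expression contains terms without $g(x,x')$ which occur in no other one, and $Q$ contains no such terms. So $Q$ is not a linear combination of these permutations. Consequently, some pair-symmetric future square of the minimal rank 6 lies outside their linear span.

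\paragraph{Four dimensions} Here the cone itself can be found at the lowest rank. An irreducible real tensor corresponds to a symmetric spinor $\psi$ with $p$ unprimed and $q$ primed indices, $p+q=2s$, Hermitian if $p=q$. Take null vectors $v_i=o_i\bar o_i$ and a set $I\subset\{1,\dots,2s\}$ with $p$ elements. Let $\psi_I$ be the contraction of $\psi$ with the $o_i$, $i\in I$, and the $\bar o_i$, $i\notin I$. Each $|\psi_I|^2$ defines a future square, of the kind introduced in \cite{Ber}.

{\em The future squares of rank $2s$ are exactly the sums $\sum c_I|\psi_I|^2$ with all $c_I\geq0$. The $c_I$ are unique, provided that $I$ is identified with its complement when $p=q$.}

The complexified seed space is spanned by the spinors $\xi^p\tilde\xi^q$ and $\xi^q\tilde\xi^p$, with $\xi$ unprimed and $\tilde\xi$ primed. Condition (\ref{N}) holds for $\tilde\xi=\bar\xi$, and hence identically. So for $(p',q')=(p,q)$ or $(q,p)$, the tensor $Q(\xi^p\tilde\xi^q,\eta^{p'}\tilde\eta^{q'})$ is orthogonal in each index to $\xi\tilde\xi$ and to $\eta\tilde\eta$. For generic spinors it is thus a combination of the tensors $t_I$ having $\xi\tilde\eta$ in the positions $I$ and $\eta\tilde\xi$ in the others, where $I$ is now any subset.

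By covariance and homogeneity, the coefficient of $t_I$ is a constant times $(\xi_A\eta^A/\tilde\xi_{A'}\tilde\eta^{A'})^{p-|I|}$. The $t_I$ remain independent when just one of these two contractions vanishes. Since $Q$ is polynomial, only $|I|=p$ can occur, and then the degree in $\eta$ forces $p'=q$. The same argument applies with $p$ and $q$ interchanged. These are exactly the terms produced by the $|\psi_I|^2$, so $Q=\sum c_I|\psi_I|^2$ with real $c_I$.

Finally, take a spin basis $o,o'$, and put $o_i=o$ for $i\in I$ and $o_i=o'$ otherwise. Let $\psi$ have as its only non-zero component the one along $o^p\bar o'^q$, together with the conjugate one if $p=q$. Only the term $c_I$ survives, which proves that it is unique and non-negative.

For $p=q=2$ the cone has three edges. Since $G(v_1,v_2)$ is proportional to $o_1\bar o_2\otimes o_2\bar o_1$ plus its conjugate, each index permutation of $\E$ is a sum along two of them. The pair-symmetric square $|\psi_{\{1,2\}}|^2$ is therefore not a non-negative combination of those permutations, so uniqueness fails for $n=4$ as well.

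\paragraph{The signs in the Theorem} For rank-2 seeds consider
$$
Q_{\alpha\beta\lambda\mu}\{A\}=(A^\rho{}_\rho)^2\left(2g_{\alpha\lambda}g_{\beta\mu}+2g_{\alpha\mu}g_{\beta\lambda}-g_{\alpha\beta}g_{\lambda\mu}\right).
$$
For null vectors $v_i=(1,x_i)$ one has $-g(v_i,v_j)=\frac12d_{ij}^2$, with $d_{ij}=|x_i-x_j|$. Ptolemy's inequality $d_{12}d_{34}\leq d_{13}d_{24}+d_{14}d_{23}$ then shows that $Q$ is future. Its double trace is $Q^\alpha{}_\alpha{}^\lambda{}_\lambda=n(4-n)(A^\rho{}_\rho)^2$.

On the other hand, any concomitant maps $A=g$ to an invariant double multiform $\Phi=\sum\Phi_{pq}$, where $\Phi_{pq}$ has bidegree $(p,q)$. The trace of a factor of $\Gamma$ acts on $p$-forms as $2p-n$, so the double trace of $T\{\Phi\}$ is
$$
\tfrac12\sum_{p,q}(2p-n)(2q-n)\langle\Phi_{pq},\Phi_{pq}\rangle .
$$
The terms with $p=q=n/2$ vanish. Any other non-zero $\Phi_{pq}$ is a multiple either of the identity, with $p=q$ and positive norm, or of the Hodge operator, with $p+q=n$ and negative norm. Every term is thus non-negative. Hence for $n\geq5$ the future square $Q$ is not a sum $\sum T\{\psi_tA\}$ with plus signs only.

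To sum up, the operator $G$ does generate every covariant future square, once it is extended from 1-forms to the whole exterior algebra and signed sums are admitted. Whether a given square lies in their span is decided by the linear test (\ref{V}). What is not settled here, outside the four-dimensional case treated above, is the list of inequalities which cuts the cone of future squares out of that span.

\end{document}
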